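# Moderate deviations without logarithmic loss, and Cramér asymptotics for random complex zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsirelson proved a moderate deviation principle for certain nonlinear functions of planar Gaussian fields, and for smooth linear statistics of the zeros of the Gaussian entire function. His range falls short of the natural one by a factor $\log^2 r$. We remove this factor in every dimension, with no regularity assumption on the nonlinear function. For the Gaussian entire function we prove more: the moment generating function has a zero-free disc at the large deviation scale. This gives factorial cumulant bounds and Cramér asymptotics in the optimal range, both for smooth statistics and for the number of zeros in a domain. In particular, we determine the constant in the first regime of the Jancovici–Lebowitz–Manificat law.

## 1. Introduction

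Let $F(z)=\sum_{k\ge0}\zeta_kz^k/\sqrt{k!}$, with independent standard complex Gaussians $\zeta_k$, be the Gaussian entire function (GEF). Put
$$X(z)=\log|F(z)|-\tfrac12|z|^2+\tfrac12\gamma,\qquad n(g)=\sum_{F(z)=0}g(z),\qquad \bar n(g)=n(g)-\mathbb En(g),$$
where $\gamma$ is Euler's constant. We use the following standard facts [ST, NS1]. The field $X$ is centered and stationary, $\mathbb En(g)=\pi^{-1}\int g$, and
$$\bar n(g)=\frac1{2\pi}\int_{\mathbb C}\Delta g\,X\qquad(g\in C^2_c).\tag{1}$$

Write $h_r=h(\cdot/r)$. For a real nonzero $h\in C_c^2$ and a bounded domain $\Omega$ with smooth boundary, it is known [FH, NS1, BS] that, as $r\to\infty$,
$$\operatorname{Var}n(h_r)\sim\frac{\zeta(3)}{16\pi}\frac{\|\Delta h\|_2^2}{r^2},\qquad \operatorname{Var}n(1_{r\Omega})\sim\frac{\zeta(3/2)}{8\pi^{3/2}}|\partial\Omega|\,r.\tag{2}$$
We consider two cases, each with its own scale $\tau$:

* the *smooth case*: $N_r=\bar n(h_r)$ and $\tau=r$;
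* the *counting case*: $N_r=\bar n(1_{r\Omega})$ and $\tau=\sqrt r$.

In both, set $\Xi_r=N_r/\sqrt{\operatorname{Var}N_r}$. Let $n_r$ be the number of zeros in $\{|z|<r\}$.

### 1.1. Previous results

In the smooth case, Tsirelson [T2, T3] proved that
$$\log\mathbb P(\Xi_r\ge x)\sim-x^2/2\tag{3}$$
when $x\to\infty$ and $x=o(r/\log^2r)$. In [T3] he obtained the same range for stationary planar fields $\psi(G)$, where $G$ is white noise integrated against a kernel $\varphi$. He assumes that $\psi$ has an exponential moment and satisfies a "smeared Hölder condition" of order $\delta\le1$. He also assumes $|\varphi(t,s)|^2\le C(1+|t-s|)^{-\alpha}$ with $\alpha>2+4/\delta$, so in particular $\alpha>6$. One-dimensional results, also with regularity assumptions on $\psi$, are in [DGW, T1].

For discs, Nazarov, Sodin and Volberg [NSV] proved the Jancovici–Lebowitz–Manificat law. Its first two regimes are
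$$-\log\mathbb P(|n_r-r^2|>r^\alpha)=\begin{cases}r^{2\alpha-1+o(1)},&\frac12<\alpha\le1,\\ r^{3\alpha-2+o(1)},&1\le\alpha\le2.\end{cases}\tag{4}$$
The probability is known to be at least $\exp(-Cr^{2\alpha-1})$ for $\frac12<\alpha<1$ [NSV], and at least $\exp(-Cr^{3\alpha-2})$ for $1<\alpha<2$ [K].

Clustering of correlations gives bounds on cumulants of each fixed order [NS2]. For general point processes with fast decay of correlations it gives moderate deviations in a restricted range [Fe]. To my knowledge, the range in (3) has not been extended, and the constant in the first regime of (4) has not been determined.

### 1.2. New results for general Gaussian fields

Let $(T,\mu)$ be a $\sigma$-finite measure space, and let $\xi=(\xi_1,\xi_2,\dots)$ be independent standard real Gaussians. By a *Gaussian field* we mean $G_t=A_t\xi$, where $A_t:\ell^2\to\mathbb R^m$ is measurable in $t$ and $A_tA_t^*=I$. Complex fields are treated as $\mathbb R^2$-valued fields, after multiplication by $\sqrt2$. The covariance is $K(s,t)=A_sA_t^*$.

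Call the field *$p$-bounded* if its covariance operator has norm at most $p$, that is,
$$\Big|\int A_t^*f(t)\,d\mu\Big|^2\le p\int|f|^2d\mu\qquad\text{for } f\in L^1\cap L^2(\mu;\mathbb R^m).\tag{5}$$
Equivalently, $\int|A_te|^2d\mu\le p|e|^2$ for all $e\in\ell^2$. For stationary fields this means that the spectral density is bounded. Write $\langle\cdot\rangle$ for the standard Gaussian mean on $\mathbb R^m$.

**Theorem 1.** Let $\psi:\mathbb R^m\to\mathbb R$ be Borel, with $\langle\psi\rangle=0$ and $\langle e^{c|\psi|}\rangle<\infty$ for some $c>0$. For all $p,\delta>0$ there is $\varepsilon=\varepsilon(\psi,p,\delta)>0$ with the following property. For every $p$-bounded Gaussian field and every real $u\in L^1(\mu)$ with $\|u\|_\infty\le\varepsilon$, the variable $S=\int u(t)\psi(G_t)\,d\mu$ satisfies
$$\big|\log\mathbb Ee^{S}-\tfrac12\operatorname{Var}S\big|\le\delta\|u\|_2^2 .$$

Neither hypothesis can be dropped. The exponential moment is needed even when $T$ is a point. If (5) fails for every $p$, take $\psi(x)=|x|^2-m$ and $u=\varepsilon1_E$. For a suitable $E$ of finite measure, the quadratic part of $S$ has an eigenvalue at least $1/2$, so $\mathbb Ee^S=\infty$.

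**Corollary 2.** Let $T=\mathbb R^d$ with Lebesgue measure, and suppose $\|K(s,t)\|\le k(s-t)$ with $k\in L^1$. Let $\psi$ be as in Theorem 1, and suppose $\psi(G)$ is stationary. Then $\sigma^2=\int\mathbb E[\psi(G_0)\psi(G_t)]\,dt$ converges absolutely. For real $h\in L^1\cap L^\infty$, the variables $S_r=\int h(t/r)\psi(G_t)\,dt$ satisfy
$$\lim_{r\to\infty,\ \lambda\to0}\frac{\log\mathbb Ee^{\lambda S_r}}{r^d\lambda^2}=\frac{\sigma^2\|h\|_2^2}2,$$
with no relation required between $r$ and $\lambda$. If $\sigma\|h\|_2>0$, $x\to\infty$ and $x=o(r^{d/2})$, then
$$\log\mathbb P\big(S_r\ge x\sigma\|h\|_2r^{d/2}\big)\sim-x^2/2 .$$

In the setting of [T3], the covariance condition holds as soon as $\alpha>4$: take for $k$ the convolution of the integrable majorant of $|\varphi|$ with itself. Thus Corollary 2 removes the logarithmic loss and the regularity assumption, weakens the decay assumption, and holds in every dimension. The proof does not pass through Tsirelson's notion of splittability.

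### 1.3. New results for the GEF

Let $Q_i=i+[-\frac12,\frac12)^2$ for $i\in\mathbb Z^2$. Fix $s\in(0,1]$ and set
$$\|v\|_{(s)}=\sup|v|+\sup_{0<|y|\le1}|y|^{-s}\|v(\cdot+y)-v\|_{L^1}.$$
This norm allows jumps along smooth curves. We write $\kappa_k$ for the $k$-th cumulant and $\Phi$ for the standard normal distribution function.

**Theorem 3 (zero-free disc).** There are $c,C>0$, depending only on $s$, with the following property. Let $f,v$ be real, bounded, compactly supported Borel functions, and put
$$S=\int fX+\bar n(v),\qquad a_i=\sup_{Q_i}|f|+\|v1_{Q_i}\|_{(s)}.$$
Assume $0<\|a\|_\infty<\infty$. Then $\mathbb Ee^{\lambda S}$ is holomorphic and nonzero in the complex disc $|\lambda|<c/\|a\|_\infty$. In this disc, the branch of the logarithm that vanishes at $0$ satisfies
$$|\log\mathbb Ee^{\lambda S}|\le C|\lambda|^2\|a\|_2^2.$$
Consequently $|\kappa_k(S)|\le C\,k!\,(\|a\|_\infty/c)^{k-2}\|a\|_2^2$ for all $k\ge2$.

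**Theorem 4 (Cramér asymptotics).** In both the smooth case and the counting case, the following hold for large $r$, with constants depending only on $h$ or $\Omega$.

1. $|\kappa_k(\Xi_r)|\le k!\,(C/\tau)^{k-2}$ for all $k\ge3$.
2. $\sup_x|\mathbb P(\Xi_r\le x)-\Phi(x)|\le C/\tau$.
3. For $0\le x\le c\tau$ and either sign,
$$\mathbb P(\pm\Xi_r\ge x)=(1-\Phi(x))\exp\Big(O\Big(\frac{1+x^3}{\tau}\Big)\Big).$$

Hence (3) holds whenever $x\to\infty$ and $x=o(\tau)$. The tail itself is asymptotic to the Gaussian tail when $x=o(\tau^{1/3})$. By (2), the first regime of (4) becomes
$$\log\mathbb P\big(\pm(n_r-r^2)\ge r^\alpha\big)\sim-\frac{2\sqrt\pi}{\zeta(3/2)}\,r^{2\alpha-1},\qquad \tfrac12<\alpha<1.$$

The last theorem concerns deviations with $x$ of order $\tau$ and beyond.

**Theorem 5.** Let $h\in C_c^2$ be real and nonzero.

(a) There are an absolute constant $c>0$ and a universal function $P$, analytic near $0$, such that for real $\lambda$ with $|\lambda|\,\|\Delta h\|_\infty\le c$,
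$$\lim_{r\to\infty}r^{-2}\log\mathbb E e^{\lambda r^2\bar n(h_r)}=\int P\Big(\frac{\lambda\Delta h}{2\pi}\Big).$$
For small $y>0$, $r^{-2}\log\mathbb P(\bar n(h_r)\ge y)\to-I_h(y)$. Here $I_h$ is the Legendre transform of the right side over this interval of $\lambda$, and it is analytic near $0$.

(b) For all large $y$, $\ \liminf_{r\to\infty}r^{-2}\log\mathbb P(\bar n(h_r)\ge y)\ge-C_hy$.

(c) For $1\le r\le y\le r^2$, $\ \mathbb P(|n_r-r^2|\ge y)\le2\exp(-cy^3/r^2)$.

By (b) and (c), formula (3) fails at $x=A\tau$ for every large constant $A$, both in the smooth case and for discs. So $o(\tau)$ cannot be replaced by $O(\tau)$. Part (c) matches the lower bound of [K] up to the constant in the exponent. We do not prove a large deviation limit for all $y$.

## 2. A decoupling inequality

The following is a version of the Gaussian decoupling inequality of Klein, Landau and Shucker [KLS]; see also [CDP]. We include a proof by the heat-flow method of [CLL].

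**Lemma 6.** Let $G$ be $p$-bounded and let $u\in L^1\cap L^\infty$ be real. Let $\psi$ be real and Borel, with $\langle e^{p\|u\|_\infty|\psi|}\rangle<\infty$. Then
$$\log\mathbb E\exp\int u(t)\psi(G_t)\,d\mu\le\frac1p\int\log\langle e^{pu(t)\psi}\rangle\,d\mu.\tag{6}$$

*Proof.* First let $\psi\in C_c^\infty$. For $0\le s\le1$ define
$$V_t(s,x)=\frac1p\log\big\langle \exp\big(pu(t)\psi(x+\sqrt{1-s}\;\cdot\,)\big)\big\rangle,\qquad M_s=\int V_t(s,\sqrt s\,G_t)\,d\mu.$$
The function $V_t$ and each of its derivatives are $O(|u(t)|)$, uniformly in $s$ and $x$. The heat equation gives
$$\partial_sV_t+\tfrac12\Delta V_t=-\tfrac p2|\nabla V_t|^2.$$
For $0<s<1$, Gaussian integration by parts in the coordinates $\xi_k$ yields
$$\begin{aligned}\frac d{ds}\mathbb Ee^{M_s}&=\mathbb E\Big[e^{M_s}\int\Big(\partial_sV_t+\frac{G_t\cdot\nabla V_t}{2\sqrt s}\Big)d\mu\Big]\\&=\frac12\,\mathbb E\Big[e^{M_s}\Big(\Big|\int A_t^*\nabla V_t\,d\mu\Big|^2-p\int|\nabla V_t|^2d\mu\Big)\Big]\le0,\end{aligned}$$
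by (5). The resulting inequality $\mathbb Ee^{M_1}\le e^{M_0}$ is (6).

A bounded Borel $\psi$ is an almost everywhere limit of uniformly bounded $C_c^\infty$ functions, so (6) extends to it by dominated convergence. In general, use $\psi1_{\{|\psi|\le n\}}$ and let $n\to\infty$. Fatou's lemma applies on the left. On the right, Jensen's inequality bounds the integrand in absolute value by $|u(t)|\,\|u\|_\infty^{-1}\log\langle e^{p\|u\|_\infty|\psi|}\rangle$, so dominated convergence applies. ∎

For $\psi$ as in Theorem 1, replace $u$ by $\theta u$ in (6) and compare the terms of order $\theta^2$. This gives
$$\operatorname{Var}\int u\,\psi(G)\,d\mu\le p\langle\psi^2\rangle\|u\|_2^2.\tag{7}$$

## 3. Proofs of Theorem 1 and Corollary 2

**Lemma 7.** Let $\xi$ be standard Gaussian in $\mathbb R^n$. Let $S\in C^2(\mathbb R^n)$ satisfy $|\nabla S|\le\alpha$, $\|\nabla^2S\|_{\rm op}\le\beta$ and $\mathbb ES(\xi)=0$. Then
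$$|\log\mathbb Ee^S-\tfrac12\operatorname{Var}S|\le\alpha^2\beta.$$

*Proof.* Let $\xi'$ be an independent copy of $\xi$, and put
$$\Gamma(x)=\int_0^1\nabla S(x)\cdot\mathbb E\nabla S\big(tx+\sqrt{1-t^2}\,\xi'\big)\,dt.$$
The Gaussian covariance identity (see [BGH]) gives $\mathbb E\Gamma=\operatorname{Var}S$ and $\mathbb E[Se^{\theta S}]=\theta\,\mathbb E[\Gamma e^{\theta S}]$. Also $|\Gamma|\le\alpha^2$, and $\Gamma$ is Lipschitz with constant $L=\frac32\alpha\beta$.

Let $\Lambda(\theta)=\log\mathbb Ee^{\theta S}$, and let $\mathbb E_\theta$ be expectation under the density $e^{\theta S-\Lambda(\theta)}$. Then $\Lambda'(\theta)=\theta\,\mathbb E_\theta\Gamma$. Since $\Lambda\ge0$, the relative entropy of this density is $\theta\Lambda'(\theta)-\Lambda(\theta)\le\theta^2\alpha^2$.

By Gaussian concentration, $\log\mathbb Ee^{t(\Gamma-\mathbb E\Gamma)}\le t^2L^2/2$. The entropy inequality therefore gives
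$$t(\mathbb E_\theta\Gamma-\mathbb E\Gamma)\le\theta^2\alpha^2+t^2L^2/2\qquad(t\in\mathbb R).$$
Optimizing in $t$, we get $|\mathbb E_\theta\Gamma-\mathbb E\Gamma|\le\sqrt2\,L\alpha|\theta|\le3\alpha^2\beta|\theta|$. Thus $|\Lambda'(\theta)-\theta\operatorname{Var}S|\le3\alpha^2\beta\theta^2$. Integrate over $[0,1]$. ∎

*Proof of Theorem 1.* Let $0<\delta<1/2$. It suffices to get an error $O(\delta)\|u\|_2^2$, where the implied constant depends only on $p$ and $\psi$.

Write $\psi=\psi_1+\psi_2$, where both terms are centered, $\psi_1$ is a $C_c^\infty$ function plus a constant, and $\langle\psi_2^2\rangle\le\delta^2$. Let $S=S_1+S_2$ be the corresponding decomposition, and write $\mathcal L(Y)=\log\mathbb Ee^Y$. By (7),
$$\operatorname{Var}S=O(1)\|u\|_2^2,\qquad\operatorname{Var}S_1=\operatorname{Var}S+O(\delta)\|u\|_2^2.$$

*The smooth part.* Let $b$ bound $|\nabla\psi_1|$ and $\|\nabla^2\psi_1\|_{\rm op}$. Set all but the first $n$ coordinates of $\xi$ equal to zero. By (5) and its dual form, $S_1$ becomes a function on $\mathbb R^n$ with gradient at most $b\sqrt p\,\|u\|_2$ and Hessian at most $bp\|u\|_\infty$. Center it, apply Lemma 7, and let $n\to\infty$ by bounded convergence. For $0\le q\le2$ we obtain
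$$\big|\mathcal L(qS_1)-\tfrac12q^2\operatorname{Var}S_1\big|\le8p^2b^3\|u\|_\infty\|u\|_2^2\le\delta\|u\|_2^2,$$
provided $\varepsilon$ is small.

*The remainder.* For sufficiently small $|\theta|$ we have $\log\langle e^{\theta\psi_2}\rangle\le\delta^2\theta^2$. So for small $\varepsilon$, Lemma 6 gives
$$\mathcal L(qS_2)\le pq^2\delta^2\|u\|_2^2\le p\|u\|_2^2\qquad(|q|\le1/\delta).$$

*Combining the two.* By Hölder's inequality,
$$\mathcal L(S)\le(1-\delta)\,\mathcal L\Big(\frac{S_1}{1-\delta}\Big)+\delta\,\mathcal L\Big(\frac{S_2}\delta\Big),$$
$$\mathcal L((1-\delta)S_1)\le(1-\delta)\,\mathcal L(S)+\delta\,\mathcal L\Big(-\frac{1-\delta}\delta S_2\Big).$$
Together these give $\mathcal L(S)=\frac12\operatorname{Var}S+O(\delta)\|u\|_2^2$. ∎

*Proof of Corollary 2.* By Schur's test, $G$ is $\|k\|_1$-bounded. Apply (7) on the two-point space $\{s,t\}$, with $p=1+\|K(s,t)\|$ and $u=(1,\pm1)$. This gives $|\mathbb E\psi(G_s)\psi(G_t)|\le\langle\psi^2\rangle k(s-t)$. By dominated convergence,
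$$r^{-d}\operatorname{Var}S_r=\int\mathbb E[\psi(G_0)\psi(G_t)]\int h(y)h(y+t/r)\,dy\,dt\longrightarrow\sigma^2\|h\|_2^2.$$
Theorem 1 with $u=\lambda h(\cdot/r)$ proves the first assertion.

For the second, put $Y_r=S_r/(\sigma\|h\|_2r^{d/2})$. The first assertion gives $x^{-2}\log\mathbb Ee^{\theta xY_r}\to\theta^2/2$ for every real $\theta$. Apply the Gärtner–Ellis theorem. ∎

## 4. A criterion for zero-freeness

This section holds in any dimension $d$. On $\mathbb Z^d$ we use the maximum norm, and write $B(i,L)=\{x:|x-i|\le L\}$.

**Proposition 8.** Let $(\omega_x)_{x\in\mathbb Z^d}$ be independent random elements, and let $I\subset\mathbb Z^d$ be finite. For $i\in I$ and integers $L\ge1$, let $Y_i$ and $Y_{i,L}$ be real random variables, with $Y_{i,L}$ a function of $(\omega_x)_{x\in B(i,L)}$. Suppose that, for some $b,H>0$:

**(A)** $\mathbb E|Y_i-Y_{i,L}|\le He^{-bL^d}$ for all $i$ and $L$;

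**(S)** $\mathbb E\exp\big(b\sum_{i\in A}|Y_{i,\ell_i}|\big)\le e^{H|A|}$ for every $A\subset I$ and every deterministic choice of $\ell_i\ge1$.

Then there are $\varepsilon,C>0$, depending only on $d,b,H$, such that $\mathbb E\exp\sum_iu_i(Y_i-\mathbb EY_i)$ is holomorphic and nonzero on $\{u\in\mathbb C^I:\|u\|_\infty<\varepsilon\}$. Its logarithm there has modulus at most $C\|u\|_2^2$.

The proof uses the classical induction for polymer partition functions [GK, D]. Ott [O] obtained analyticity for the Ising model from a coding by independent variables. Our variables are unbounded and only approximately local. We deal with this by a greedy, Vitali-type selection (compare [NSV, Lemma 1]), after which all unselected terms can be summed exactly.

*Proof.* Constants depend only on $d,b,H$. Let $\|u\|_\infty<\rho$, where $\rho\le b/8$ will be chosen in Step 4.

**Step 1: increments.** Set $Y_{i,0}=0$, $D_{i,0}=1$, and
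$$D_{i,L}=e^{u_iY_{i,L}}-e^{u_iY_{i,L-1}}\qquad(L\ge1).$$
By (S), the $Y_{i,L}$ are uniformly bounded in $L^7$. Interpolating with (A) gives $\|Y_{i,L}-Y_{i,L-1}\|_4\le Ce^{-b_1L^d}$ for some $b_1>0$. Also
$$|D_{i,L}|\le\rho\,|Y_{i,L}-Y_{i,L-1}|\,\big(e^{\rho|Y_{i,L}|}+e^{\rho|Y_{i,L-1}|}\big).$$
Put $\nu_L=|B(0,3L)|\le7^dL^d$ and $\alpha=b_1/(4\cdot7^d)$. Hölder's inequality gives
$$\|D_{i,L}\|_2\le C_1\rho\,e^{-4\alpha\nu_L}\qquad(L\ge1),\tag{8}$$
with $C_1$ independent of $\rho$.

**Step 2: resummation.** Fix $N$. Then
$$\prod_{i\in I}e^{u_iY_{i,N}}=\sum_{\ell\in\{0,\dots,N\}^I}\ \prod_{i\in I}D_{i,\ell_i}.$$
A *mark* is a pair $(i,L)\in I\times\{1,\dots,N\}$, with *site* $i$ and *level* $L$. Order the marks by decreasing level, breaking ties by a fixed order on $I$. Say that $(j,M)$ *covers* $(i,L)$ if it comes strictly earlier and $|i-j|\le2M$.

Call a set $J$ of marks *sparse* if no member covers another. In a sparse set the sites are distinct, and the cubes $B(j,M)$, $(j,M)\in J$, are pairwise disjoint.

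Given $\ell$, scan the marks $(i,\ell_i)$ with $\ell_i\ge1$ in order. Keep a mark if and only if no previously kept mark covers it. The result is a sparse set $J(\ell)$. By induction along the scan, a sparse set $J$ equals $J(\ell)$ exactly when both of the following hold:

* $\ell_j=M$ for each $(j,M)\in J$;
* at every other site $i$, either $\ell_i=0$ or some member of $J$ covers $(i,\ell_i)$.

A mark that covers $(i,L)$ also covers $(i,L')$ for $1\le L'\le L$. So the second condition says that $0\le\ell_i\le m_i(J)$. Here $m_i(J)$ is the largest $L$ for which $(i,L)$ is covered by a member of $J$, or $0$ if there is none. The sums over these $\ell_i$ telescope, and we get
$$\prod_{i\in I}e^{u_iY_{i,N}}=\sum_{J\text{ sparse}}\Pi(J),\qquad \Pi(J)=\prod_{(j,M)\in J}D_{j,M}\prod_{i\text{ not a site of }J}e^{u_iY_{i,m_i(J)}}.\tag{9}$$

**Step 3: weights.** Define the support $\widehat J=\bigcup_{(j,M)\in J}B(j,3M)$ and the weight $w(J)=\mathbb E\Pi(J)$. If $(j,M)$ covers $(i,L)$, then $B(i,L)\subset B(j,3M)$. Hence $\Pi(J)$ involves only those $\omega_x$ and $u_x$ with $x\in\widehat J$.

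If sparse sets $J_1,J_2$ have disjoint supports, then their union is sparse and $\Pi(J_1\cup J_2)=\Pi(J_1)\Pi(J_2)$. By independence,
$$w(J_1\cup J_2)=w(J_1)w(J_2).\tag{10}$$

Apply Cauchy–Schwarz to the two products defining $\Pi(J)$. The factors $D_{j,M}$ are independent and satisfy (8). By (S) and Jensen's inequality, the second product has $L^2$ norm at most $\exp(\rho H|\widehat J|/b)$. Moreover $|\widehat J|\le\sum_{(j,M)\in J}\nu_M$. So if $\rho H/b\le\alpha$, then
$$|w(J)|\,e^{\alpha|\widehat J|}\le\prod_{(j,M)\in J}q_M,\qquad q_M=C_1\rho\,e^{-2\alpha\nu_M}.\tag{11}$$

**Step 4: connected sets.** Fix $\rho>0$ so small that $\rho\le b/8$, $\rho H/b\le\alpha$, and
$$\sum_{M\ge1}\nu_Mq_Me^{\alpha\nu_M}\le1-e^{-\alpha}\le\alpha.$$
Join two marks by an edge if their supports meet. A *polymer* is a nonempty connected sparse set. We claim that for each $x\in\mathbb Z^d$,
$$\sum_{J\text{ polymer},\ x\in\widehat J}|w(J)|\,e^{\alpha|\widehat J|}\le1-e^{-\alpha}.\tag{12}$$

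Give each tree in the graph of marks the weight $\prod q_M$, the product being over its vertices. We show by induction on $n$ that the trees of depth at most $n$, rooted at a given mark of level $M$, have total weight at most $q_Me^{\alpha\nu_M}$. This is clear for $n=0$. The root has at most $\nu_M\nu_L$ neighbours of level $L$. So the total for depth at most $n+1$ is bounded by
$$q_M\prod_{L\ge1}\big(1+q_Le^{\alpha\nu_L}\big)^{\nu_M\nu_L}\le q_Me^{\alpha\nu_M}.$$
Every polymer has a spanning tree, and $x$ lies in the support of at most $\nu_M$ marks of level $M$. Thus (12) follows from (11).

**Step 5: nonvanishing.** For finite $V\subset\mathbb Z^d$, let $Z_V$ be the sum of $w(J)$ over sparse $J$ with $\widehat J\subset V$. In particular $Z_\emptyset=1$. Let $x\in V$. Separating the component of $J$ whose support contains $x$, if there is one, and using (10), we get
$$Z_V=Z_{V\setminus\{x\}}+\sum_{J\text{ polymer},\ x\in\widehat J\subset V}w(J)\,Z_{V\setminus\widehat J}.$$
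We prove by induction on $|V|$ that
$$Z_V\ne0,\qquad\big|Z_V/Z_{V\setminus\{x\}}-1\big|\le1-e^{-\alpha}\quad(x\in V).\tag{13}$$
Removing points one at a time, the inductive hypothesis gives $|Z_{V\setminus\widehat J}/Z_{V\setminus\{x\}}|\le e^{\alpha|\widehat J|}$. The recursion and (12) then give (13).

**Step 6: the quadratic bound.** Let $V$ contain all supports. By (9), $Z_V=\mathbb E\exp\sum u_iY_{i,N}$. By (13), it has a holomorphic logarithm $f_N$ on $\{\|u\|_\infty<\rho\}$ with $f_N(0)=0$.

Let $g_i$ be the principal logarithm of $Z_V/Z_{V\setminus\{i\}}$. Then $|g_i|\le\alpha$ by (13). Since $Z_{V\setminus\{i\}}$ does not depend on $u_i$, we have $\partial_if_N=\partial_ig_i$.

Let $\|u\|_\infty<\rho/3$ and $\|y\|_\infty\le1$. Cauchy's estimate for $(t_1,t_2)\mapsto g_i(u+t_1e_i+t_2y)$ on $|t_1|,|t_2|\le\rho/3$ gives
$$\Big|\sum_jy_j\,\partial_j\partial_if_N(u)\Big|\le9\alpha/\rho^2.$$
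So the symmetric matrix $(\partial_i\partial_jf_N)$ has absolute row sums at most $9\alpha/\rho^2$. Schur's test and Taylor's formula give
$$\Big|f_N(u)-\sum_iu_i\mathbb EY_{i,N}\Big|\le\frac{9\alpha}{2\rho^2}\|u\|_2^2\qquad(\|u\|_\infty<\rho/3).$$

By Montel's theorem, the functions inside the modulus converge locally uniformly along a subsequence $N\to\infty$. By (A), and the uniform integrability provided by (S), their exponentials converge to $\mathbb E\exp\sum u_i(Y_i-\mathbb EY_i)$. The proposition follows with $\varepsilon=\rho/3$. ∎

## 5. Proof of Theorem 3

Noise at distance $L$ affects the GEF by $e^{-cL^2}$. In the plane this is exponentially small in the volume, which is what (A) requires.

**Local copies of the GEF.** As in [T3], we represent the GEF by complex white noise and resample part of the noise. Put
$$\varphi(z,w)=\pi^{-1/2}e^{z\bar w-|z|^2/2-|w|^2/2},\qquad\text{so that}\quad|\varphi(z,w)|=\pi^{-1/2}e^{-|z-w|^2/2}.$$
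The functions $\bar w^ke^{-|w|^2/2}/\sqrt{\pi k!}$ are orthonormal. Hence, for a complex white noise $W$,
$$G(z):=\int\varphi(z,w)\,W(dw)=e^{-|z|^2/2}F(z),$$
where $F$ is a GEF.

Take independent copies $W^x$ of $W$, for $x\in\mathbb Z^2$, and put $\omega_x=(W|_{Q_x},W^x)$. Let $W_{i,L}$ equal $W$ on $U_{i,L}=\bigcup_{x\in B(i,L)}Q_x$, and $W^i$ elsewhere. This is a white noise determined by $(\omega_x)_{x\in B(i,L)}$. Let $F_{i,L},G_{i,L},X_{i,L},n_{i,L}$ be the objects built from it.

Put $Q_i^*=i+[-2,2]^2$. For $z\in Q_i^*$,
$$\mathbb E|G(z)-G_{i,L}(z)|^2=2\int_{U_{i,L}^c}|\varphi(z,w)|^2dw\le2e^{-(L-2)_+^2}\le Ce^{-L^2/2}.$$
Now use $\big|\log|y|-\log|y'|\big|\le|y-y'|(|y|^{-1}+|y'|^{-1})$ and Hölder's inequality with exponents $3$ and $3/2$. The difference $G(z)-G_{i,L}(z)$ is Gaussian, and $\mathbb E|G(z)|^{-3/2}<\infty$. Therefore
$$\mathbb E|X(z)-X_{i,L}(z)|\le Ce^{-L^2/4}\qquad(z\in Q_i^*).\tag{14}$$

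Let $I=\{i:a_i>0\}$ and $v_i=v1_{Q_i}$. Define
$$Y_i=\frac1{a_i}\Big(\int_{Q_i}fX+n(v_i)\Big),\qquad Y_{i,L}=\frac1{a_i}\Big(\int_{Q_i}fX_{i,L}+n_{i,L}(v_i)\Big).$$
Then $S=\sum_ia_i(Y_i-\mathbb EY_i)$. We check the hypotheses of Proposition 8 with $d=2$.

**Condition (A).** Let $\eta$ be a smooth probability density supported in the unit disc, and put $\eta_\delta=\delta^{-2}\eta(\cdot/\delta)$ for $0<\delta\le1$. The function $v_i*\eta_\delta$ is supported in $Q_i^*$ and satisfies
$$\|v_i-v_i*\eta_\delta\|_1\le a_i\delta^s,\qquad\|\Delta(v_i*\eta_\delta)\|_\infty\le Ca_i\delta^{-2}.$$
The zeros of both $F$ and $F_{i,L}$ have intensity $1/\pi$. Use this for $v_i-v_i*\eta_\delta$, and use (1) and (14) for the remaining terms. We obtain
$$\mathbb E|Y_i-Y_{i,L}|\le C\big(\delta^s+\delta^{-2}e^{-L^2/4}\big).$$
With $\delta=e^{-L^2/12}$, this is at most $Ce^{-sL^2/12}$.

**Condition (S).** Dominate $1_{Q_i}$ by a translate of a fixed smooth bump, supported in $Q_i^*$. By (1),
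$$|Y_{i,L}|\le C_0+C_0\int_{Q_i^*}|X_{i,L}|$$
with an absolute constant $C_0$.

Fix $A\subset I$ and $(\ell_i)_{i\in A}$. Let $T$ be the disjoint union of the squares $Q_i^*$, $i\in A$, with Lebesgue measure. Consider the jointly circular complex Gaussian field $(i,z)\mapsto G_{i,\ell_i}(z)$ on $T$.

The covariance of two of its values is the integral of $\varphi(z,\cdot)\overline{\varphi(z',\cdot)}$ over the set where the two noises coincide. Its modulus is therefore at most
$$\int|\varphi(z,w)||\varphi(z',w)|\,dw=e^{-|z-z'|^2/4}.$$
The covariance matrices of the associated standard $\mathbb R^2$-valued field obey the same bound in operator norm. Each point lies in at most $25$ of the squares $Q_i^*$. By Schur's test the field is $p$-bounded with $p=100\pi$, whatever $A$ and $(\ell_i)$ are.

Apply Lemma 6 with $\psi(x)=\big|\log(|x|/\sqrt2)+\gamma/2\big|$ on $\mathbb R^2$, for which $\langle e^\psi\rangle<\infty$, and with $u\equiv bC_0$. If $pbC_0\le1$, then
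$$\log\mathbb E\exp\Big(b\sum_{i\in A}|Y_{i,\ell_i}|\Big)\le|A|\Big(bC_0+\frac{16}p\log\langle e^\psi\rangle\Big).$$

Thus both conditions hold with $b=\min\{s/12,\,1/(pC_0)\}$ and a suitable $H$. Proposition 8 with $u_i=\lambda a_i$ gives the zero-free disc and the bound on the logarithm. Cauchy's inequalities give the cumulant bound. ∎

## 6. Proof of Theorem 4

In the smooth case, take $f=\Delta(h_r)/2\pi$ and $v=0$ in Theorem 3. Then $a_i=O(r^{-2})$, and only $O(r^2)$ of the $a_i$ are nonzero.

In the counting case, let $g=1_{r\Omega}$, and take $f=\Delta(g*\eta)/2\pi$, $v=g-g*\eta$ and $s=1$. Both $f$ and $v$ are uniformly bounded and vanish at distance greater than $1$ from $r\partial\Omega$. The length of $r\partial\Omega$ in a unit square is bounded uniformly in $r\ge1$. So the functions $v1_{Q_i}$ have uniformly bounded variation, and hence uniformly bounded norm $\|\cdot\|_{(1)}$. Thus $a_i=O(1)$, and only $O(r)$ of the $a_i$ are nonzero.

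In both cases $S=N_r$ by (1). By (2), for large $r$,
$$\|a\|_2^2\le C\operatorname{Var}N_r,\qquad\|a\|_\infty\le C\tau^{-1}\sqrt{\operatorname{Var}N_r}.$$
So $\Lambda(\lambda)=\log\mathbb Ee^{\lambda\Xi_r}$ is holomorphic and $O(|\lambda|^2)$ for $|\lambda|<c\tau$. Cauchy's inequalities give assertion 1. They also give, with $R=c'\tau$ and $c'$ small,
$$|\Lambda'''(\lambda)|\le1/R\qquad(|\lambda|<R).$$
Note that $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(0)=1$. The rest is Cramér's classical tilting argument.

Let $0\le x\le R/8$. On $[0,R/4]$ we have $|\Lambda''-1|\le1/4$, so there is $\theta\in[0,R/4]$ with $\Lambda'(\theta)=x$. Put $\sigma^2=\Lambda''(\theta)$. By convexity, the Legendre transform of $\Lambda$ at $x$ is $\Lambda^*(x)=\theta x-\Lambda(\theta)$. Taylor's formula gives
$$\theta\asymp x,\qquad\theta\sigma=x+O(x^2/R),\qquad\Lambda^*(x)=x^2/2+O(x^3/R).$$

Let $\mathbb P_\theta$ have density $e^{\theta\Xi_r-\Lambda(\theta)}$. For real $|t|\le R/2$,
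$$\mathbb E_\theta e^{it(\Xi_r-x)}=e^{-\sigma^2t^2/2+E(t)},\qquad|E(t)|\le\frac{|t|^3}{6R}\le\frac{t^2}{12}.$$
This differs from $e^{-\sigma^2t^2/2}$ by at most $|t|^3e^{-t^2/4}/(6R)$. Esseen's smoothing inequality yields
$$\sup_y|\mathbb P_\theta(\Xi_r-x\le y)-\Phi(y/\sigma)|\le C/R.$$
For $x=0$ this is assertion 2.

Put
$$m(y)=e^{y^2/2}(1-\Phi(y))=(2\pi)^{-1/2}\int_0^\infty e^{-yt-t^2/2}\,dt.$$
The function $y\mapsto e^{-\theta y}1_{\{y\ge0\}}$ has total variation at most $2$. Hence
$$\mathbb P(\Xi_r\ge x)=e^{-\Lambda^*(x)}\,\mathbb E_\theta\big[e^{-\theta(\Xi_r-x)};\,\Xi_r\ge x\big]=e^{-\Lambda^*(x)}\big(m(\theta\sigma)+O(1/R)\big).$$
For $y\ge0$ we have $m(y)\asymp(1+y)^{-1}$ and $|m'(y)|\le C(1+y)^{-2}$. So $m(\theta\sigma)=m(x)+O(1/R)$, and
$$\frac{\mathbb P(\Xi_r\ge x)}{1-\Phi(x)}=e^{x^2/2-\Lambda^*(x)}\Big(1+O\Big(\frac{1+x}\tau\Big)\Big).\tag{15}$$
For $x\le c\tau$, with $c$ small and $r$ large, the last factor lies in $[\frac12,2]$. This gives assertion 3 for $\Xi_r$, and the same proof applies to $-\Xi_r$. ∎

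## 7. Proof of Theorem 5

**(a)** Let $z_1,\dots,z_k$ have diameter $D\ge10k$. These points split into two nonempty groups at distance at least $D/k$. Replace each $X(z_j)$ by $X_{i_j,L}(z_j)$, where $z_j\in Q_{i_j}$ and $L=\lfloor D/(10k)\rfloor$. The two groups become independent, so their joint cumulant vanishes. All these variables have the law of $X(0)$, which has moments of every order. By (14) and Hölder's inequality,
$$|\kappa(X(z_1),\dots,X(z_k))|\le C_ke^{-c_kD^2}.$$
For $D<10k$ this bound holds after enlarging $C_k$. Thus
$$\chi_k=\int\kappa(X(0),X(z_2),\dots,X(z_k))\,dz_2\cdots dz_k$$
converges absolutely.

Let $f$ be bounded, Borel and compactly supported. Stationarity, continuity of translations in $L^1$ and dominated convergence give
$$r^{-2}\kappa_k\Big(\int f_rX\Big)\longrightarrow\chi_k\int f^k.$$
By Theorem 3, the left side is at most $C_f\,k!\,(\|f\|_\infty/c)^k$ in modulus for $r\ge1$. Taking $f=1_{Q_0}$ shows that $P(t)=\sum_{k\ge2}\chi_kt^k/k!$ is analytic near $0$.

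Now take $f=\Delta h/2\pi$, so that $\int f_rX=r^2\bar n(h_r)$. The same bound lets us pass to the limit term by term in the cumulant series. This proves the first assertion, uniformly for $|\lambda|\le\lambda_0:=c/\|\Delta h\|_\infty$, after decreasing $c$.

For small $y>0$, apply (15) with $x=y/\sqrt{\operatorname{Var}N_r}\asymp yr$. It gives
$$\log\mathbb P(N_r\ge y)=-\Lambda^*(x)+O(\log r).$$
The maximizer $\theta$ corresponds to $\lambda=\theta/(r^2\sqrt{\operatorname{Var}N_r})=O(y)$, which lies in $[0,\lambda_0]$ for small $y$. Hence
$$r^{-2}\Lambda^*(x)=\max_{|\lambda|\le\lambda_0}\big(\lambda y-r^{-2}\log\mathbb Ee^{\lambda r^2N_r}\big)\longrightarrow I_h(y).$$
By (2), $\chi_2=\pi\zeta(3)/4>0$. The analytic inverse function theorem shows that $I_h$ is analytic near $0$.

**(b)** We change the variances of the Taylor coefficients, a device also used in [NSV]. Since $\int\Delta h=0$ and $\Delta h\not\equiv0$, we may assume after a translation that $\Delta h<0$ on a disc $\{|z|<\rho\}$. Put
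$$M=-\frac1{2\pi}\int_{|z|<\rho}\Delta h>0,\qquad b=2y/M,\qquad k_0=\lceil\rho^2r^2\rceil.$$

Let $\mathbb Q$ be the law obtained by multiplying $\zeta_0,\dots,\zeta_{k_0-1}$ by $e^{-b}$. Comparing densities gives $\mathbb P\ge e^{-2bk_0}\mathbb Q$. Under $\mathbb Q$, the variable $G(rz)$ is complex Gaussian with variance
$$1-(1-e^{-2b})\Pr\{\operatorname{Poisson}(r^2|z|^2)<k_0\}\in[e^{-2b},1].$$
This tends to $e^{-2b}$ for $|z|<\rho$, and to $1$ for $|z|>\rho$.

Since $N_r=\frac1{2\pi}\int\Delta h(z)X(rz)\,dz$, we get $\mathbb E_{\mathbb Q}N_r\to bM=2y$. The variance of $X(rz)$ is the same under $\mathbb Q$ as under $\mathbb P$. So Minkowski's inequality gives $\operatorname{Var}_{\mathbb Q}N_r\le C_h$, independently of $r$ and $y$.

By Chebyshev's inequality, $\mathbb Q(N_r\ge y)\ge1/2$ for large $y$ and all sufficiently large $r$. Hence $\mathbb P(N_r\ge y)\ge\frac12e^{-2bk_0}$. This proves (b) with constant $4\rho^2/M$.

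**(c)** Theorem 3 and Chernoff's bound give
$$\mathbb P(\pm S\ge t)\le\exp\Big(-c\min\Big\{\frac{t^2}{\|a\|_2^2},\frac t{\|a\|_\infty}\Big\}\Big)\qquad(t>0).\tag{16}$$
Put $L=y/(8r)$, so that $1/8\le L\le r/8$. Choose smooth radial functions $g_\pm$ with $|\Delta g_\pm|\le CL^{-2}$ and
$$1_{\{|z|<r-L\}}\le g_-\le1_{\{|z|<r\}}\le g_+\le1_{\{|z|<r+L\}}.$$
Then $|\mathbb En(g_\pm)-r^2|\le3rL\le y/2$. So $|n_r-r^2|\ge y$ forces either $\bar n(g_+)\ge y/2$ or $\bar n(g_-)\le-y/2$.

For $f=\Delta g_\pm/2\pi$ and $v=0$ we have $\|a\|_\infty\le CL^{-2}$ and $\|a\|_2^2\le CrL^{-3}$. Finally,
$$\min\{y^2L^3/r,\ yL^2\}\ge yL^2/8=y^3/(512r^2).$$
Applying (16) to each of the two events proves (c). ∎
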